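\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathsf E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Condensation of hard spheres with limited valence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a gas--liquid phase transition for hard spheres in $\R^d$, $d\ge2$, each of which can bind a bounded number of partners within a large but finite distance. There is no other attraction. The coexisting densities are close to those given by Wertheim's theory. For mixtures of valences two and three, the density of the liquid can be made arbitrarily small and the transition persists at all low temperatures. This includes zero temperature, where every bond is formed and the condensation is purely entropic.

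The proof represents the gas as a lattice system with a repulsive interaction. A contour argument then shows that two separated densities correspond to the same chemical potential.
\end{abstract}

\section{Introduction}

Hydrogen-bonding molecules, patchy colloids and DNA-coated particles attract each other through bonds that saturate: a particle of valence $f$ has at most $f$ partners. The standard description of such associating fluids is Wertheim's first order theory \cite{W,JCG}. It predicts coexistence of a gas and a liquid when the valence exceeds two.

Bianchi, Largo, Tartaglia, Zaccarelli and Sciortino \cite{B} found, from this theory and from simulations, that the density of the liquid tends to zero as the mean valence decreases to two. They called such states \emph{empty liquids}; see the review \cite{Rev}. Simulations also indicate that with flexible bonds the liquid survives down to zero temperature \cite{SS}, and that the entropy of the choice of partners suffices for condensation \cite{BF,GW}. The work \cite{GW} solves a related model on the Bethe lattice. We know of no proof of these predictions, or even of the existence of the transition, for a model of limited valence in Euclidean space.

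Rigorous results on condensation in the continuum concern other interactions. Ruelle \cite{RuWR} used the symmetry of the Widom--Rowlinson model. Lebowitz and Penrose \cite{LP} treated pair attractions in the limit of infinite range. Lebowitz, Mazel and Presutti \cite{LMP} reached a large finite range for a pair attraction stabilized by a four-body repulsion, and a small hard core is added to their model in \cite{PT}. He, Jauslin, Lebowitz and Peled \cite{HJLP} dispense with the four-body term, but their interaction is tied to a fixed grid of boxes, with no hard core between different boxes. Dereudre and Renaud-Chan \cite{DR} treat energies that depend only on the number of particles in dense regions. Specially constructed radial pair potentials with a transition are given in \cite{OAI}. These results do not cover saturating bonds, whose summation produces an interaction among arbitrarily many particles.

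In this work we consider hard spheres with arms that bind in pairs, up to a distance $R$ called the reach. The model is invariant under all Euclidean motions. Omitting the precise conditions, the results are as follows.

\medskip
\textit{As $R\to\infty$ the pressure tends to Wertheim's pressure. Where Wertheim's theory has two coexisting phases, the density of the true system jumps for every large finite $R$. This occurs for each valence $f\ge3$.}

\medskip
\textit{Empty liquids exist. A mixture of valences two and three, with a fixed large reach, condenses at all low temperatures, zero included, into a liquid whose density is as small as we wish.}

\medskip
The large reach is essential for our proof, and the bonds carry no angular constraints. The short-range directional models simulated in \cite{B} remain open. On the other hand, the general theorem needs no knowledge of the hard sphere gas at the density of the liquid, beyond the existence and convexity of its pressure.

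The coarse graining follows the tradition of \cite{LP,LMP}. The comparison of contour interiors with the bulk pressure comes from Pirogov--Sinai theory \cite{PS,Za}. We make this comparison without a cluster expansion, using Shearer's entropy inequality and a procedure that reconnects bonds along a cut. The cut is chosen by averaging over layers and by isoperimetry, as in De Giorgi's arguments for minimal surfaces.

Section \ref{s:model} gives the definitions and the statements. The proofs occupy Section \ref{s:proofs}.

\section{Model and Results}\label{s:model}

\subsubsection*{The configurations and the pressure}

Let $d\ge2$. Fix a finite set $\mathcal F$ of positive integers, the \emph{valences}, and weights $a_f>0$, $f\in\mathcal F$. Put $F=\max\mathcal F$. A particle has a position in $\R^d$, a valence $f\in\mathcal F$, and $f$ numbered \emph{arms}.

A \emph{configuration} consists of finitely many particles at mutual distances at least $1$, and a set of disjoint pairs of arms, the \emph{bonds}. A bond must join two different particles at distance at most $R$, and two particles share at most one bond. The remaining arms are \emph{free}. The weight of a configuration with valences $f_1,\dots,f_N$ is
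\begin{equation}\label{weight}
u^{\#\{\text{free arms}\}}\;w^{\#\{\text{bonds}\}}\prod_{j=1}^Ne^ha_{f_j},
\qquad w=\frac1{|\{x:|x|\le R\}|}.
\end{equation}
Here $h\in\R$ is the chemical potential and $u\in[0,1]$, with $0^0=1$. The factor $w$ normalizes the total strength of the bonding. If a bond has energy $-1$, then $u=e^{-\beta/2}$, and a factor $e^{\beta f/2}$ has been absorbed into the activity of valence $f$. Thus $u=0$ is zero temperature, at which all arms are bonded.

The partition function $\mathcal Z_V$ of a cube $V$ is the integral of \eqref{weight} with respect to $dx_1\cdots dx_N/N!$ on $V^N$, summed over $N$, the valences and the bonds. The pressure
\[
P_R(h,u)=\lim_{V\uparrow\R^d}|V|^{-1}\log\mathcal Z_V
\]
exists by supermultiplicativity and is convex in $h$. Its one-sided derivatives $\partial_h^\pm P_R$ are the extreme particle densities at $(h,u)$. A \emph{first order phase transition} occurs where they differ.

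\subsubsection*{The Wertheim pressure}

Let $\Xi_V(\lambda)$ be the partition function of hard spheres without arms at activity $\lambda\ge0$. We use the following classical facts \cite{Ru}.
\begin{itemize}
\item $|V|^{-1}\log\Xi_V(\lambda)$ converges, uniformly on bounded sets, to a continuous function $p(\lambda)$, and $s\mapsto p(e^s)$ is convex and strictly increasing.
\item $p(\lambda)<\lambda$ for $\lambda>0$, and $p(\lambda)\le C\log(1+\lambda)$.
\item $p$ is analytic near $0$, and $p(\lambda)=\lambda-b\lambda^2+O(\lambda^3)$ with $b>0$.
\end{itemize}
Put $a(\psi)=\sum_fa_f\psi^f$ and
\begin{equation}\label{U}
U(\psi)=p\bigl(e^ha(\psi)\bigr)-\tfrac12(\psi-u)^2,\qquad
W(h,u)=\max_{\psi\ge u}U(\psi).
\end{equation}
Let $\psi>0$ be a maximizer and $\lambda=e^ha(\psi)$. Then $\psi>u$, because $U$ has a positive right derivative at $u$ when $u>0$. A convex corner cannot be an interior maximum, so $p$ is differentiable at $\lambda$. The \emph{density} $\rho(\psi)=\lambda p'(\lambda)$ of the maximizer satisfies
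\begin{equation}\label{mass}
\rho(\psi)\,a'(\psi)/a(\psi)=\psi-u.
\end{equation}
The value $\psi=0$ can be a maximizer only for $u=0$, and we put $\rho(0)=0$. In all cases $\rho(\psi)$ is a subgradient of the convex function $W(\cdot,u)$ at $h$.

To recognize Wertheim's theory, let $\varrho=\rho\psi a'/a$ be the density of arms, $X=u/\psi$ the fraction of free arms, and $K=u^{-2}$. Then \eqref{mass} is the law of mass action $1-X=K\varrho X^2$, and $W=p(\lambda)-\varrho(1-X)/2$.

\subsubsection*{The main result on the limit of long reach}

Both theorems concern a point $(h_0,u_0)$ such that
\begin{equation}\label{parity}
u_0>0\quad\text{or}\quad\mathcal F\text{ contains an odd number}.
\end{equation}

\begin{theorem}\label{t:limit}
Under \eqref{parity}, $P_R(h,u)\to W(h_0,u_0)$ as $R\to\infty$ and $(h,u)\to(h_0,u_0)$.
\end{theorem}

\subsubsection*{The main result on the phase transition}

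\begin{theorem}\label{t:main}
Assume \eqref{parity}. Suppose that at $(h_0,u_0)$ the function $U$ has exactly two maximizers, with densities $\rho_1<\rho_2$. For every $\varepsilon>0$ there exist $R_0<\infty$ and a neighbourhood of $u_0$ in $[0,1]$ with the following property. For each $R\ge R_0$ and each $u$ in the neighbourhood there is $h_*$ such that
\[
|h_*-h_0|\le\varepsilon,\qquad
|\partial_h^-P_R(h_*,u)-\rho_1|\le\varepsilon,\qquad
|\partial_h^+P_R(h_*,u)-\rho_2|\le\varepsilon .
\]
\end{theorem}

The hypothesis on $U$ can be verified in the two cases of main interest.

\begin{corollary}\label{c:pure}
Let $\mathcal F=\{f\}$ with $f\ge3$. There is $u_*>0$ such that, for all but countably many $u\in(0,u_*)$, the system has a first order phase transition whenever $R\ge R_0(u)$.
\end{corollary}

\begin{corollary}[Empty liquids]\label{c:empty}
Let $\mathcal F=\{2,3\}$, $a_2=1$ and $a_3=\alpha$. There are $c,C>0$, depending only on $d$, such that the following holds for every small $\alpha>0$. For all $R\ge R_0(\alpha)$ and all $u\in[0,c\alpha^3]$ there is $h_*$ with
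\[
\partial_h^+P_R(h_*,u)-\partial_h^-P_R(h_*,u)\ge c\alpha^2,
\qquad \partial_h^+P_R(h_*,u)\le C\alpha^2 .
\]
\end{corollary}

\section{Proofs}\label{s:proofs}

In Sections \ref{s:lattice}--\ref{s:contours} the function $U$, its maximizers and $W_0=W(h_0,u_0)$ refer to the fixed point $(h_0,u_0)$.

We use an error parameter $\delta>0$ and an integer $m$ divisible by $2d$. An estimate containing $\delta$ is asserted for every $\delta>0$, provided that $m$ is large enough and then, depending on $m$, that $R$ is large and $(h,u)$ is close to $(h_0,u_0)$. We call such parameters \emph{admissible}. The constants $c,C>0$ depend only on $d$, $(a_f)$ and $(h_0,u_0)$. In particular they do not depend on $\delta$, $m$ or $R$.

\subsection{The reduction to a lattice system}\label{s:lattice}

Divide space into \emph{blocks} of side $R$, each block into \emph{boxes} of side $R/(2d)$, and each box into \emph{cells} of side $R/m$ and volume $v$. Blocks are identified with the sites of $\Z^d$. Two elements of any of our grids are \emph{adjacent} if they are distinct and their closures meet.

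Two cells, possibly equal, are \emph{neighbours} if their distance is less than $R$. They then lie in equal or adjacent blocks. Two distinct cells form a \emph{full pair} if every point of one is within distance $R$ of every point of the other. This holds for distinct cells in equal or adjacent boxes. Let $T$ be the number of neighbours of a cell. Then $wTv=1+O(1/m)$, and all but $O(T/m)$ of the neighbours form a full pair with the cell.

A \emph{state} of a cell $e$ is a set of non-overlapping particles in $e$, with each arm either free or labelled by a neighbour of $e$. Let $N_e$ be the number of particles and $n_{ee'}$ the number of arms labelled $e'$. Let $\mu_e$ be the measure on states with weight
\[
u^{\#\{\text{free arms}\}}\prod_je^ha_{f_j}\prod_{e'}\bigl(w^{n_{ee'}}\,n_{ee'}!\bigr)^{1/2}.
\]

For neighbours $e\ne e'$ put $g_{ee'}=0$ if $n_{ee'}\ne n_{e'e}$ or if particles of the two cells overlap. Otherwise let $g_{ee'}$ be the fraction of the $n_{ee'}!$ bijections between the corresponding arms that give an allowed set of bonds. Let $g_{ee}$ be the number of allowed pairings of the arms of $e$ labelled $e$, divided by $\sqrt{n_{ee}!}$. All these factors lie in $[0,1]$, since $(n-1)!!\le\sqrt{n!}$ for even $n$.

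Let $\mu$ be the measure on the states of a block obtained by multiplying its measures $\mu_e$ and its internal factors $g_{ee'}$. For adjacent blocks let $g_{BB'}\in[0,1]$ be the product of the factors between them. For a finite set $A$ of blocks and a function $G$ of their states, put
\[
Z(A;G)=\int e^{-G}\prod_{\{B,B'\}\subset A}g_{BB'}\prod_{B\in A}d\mu ,
\qquad Z(A)=Z(A;0).
\]
We use the same notation on the torus $\T$ of $L^d$ blocks, $L\ge5$. Labelling each bonded arm by the cell of its partner shows that $Z(\T)$ is exactly the partition function of the gas on the torus.

Put $y_{ee'}=T\sqrt{wn_{ee'}}$. The hard core gives $N_e\le Cv$, and hence $T^{-1}\sum_{e'}y_{ee'}^2\le C$. For a maximizer $\psi$ of $U$, with $\varphi=\psi-u_0$, define
\[
D_\psi(e)=\frac1T\sum_{e'}(y_{ee'}-\varphi)^2+\Bigl|\frac{N_e}v-\rho(\psi)\Bigr|,
\qquad \Delta(e)=\min_\psi D_\psi(e).
\]
Let $D_\psi(B)$ and $\Delta(B)$ be the averages over the cells of $B$. All these quantities are at most $C$.

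\begin{lemma}\label{l:block}
There is a convex increasing function $I$, independent of $\delta,m,R$, with $I(0)=0$ and $I(x)>0$ for $x>0$, such that
\begin{equation}\label{block}
\int e^{R^dI(\Delta(B))}\,d\mu\le e^{R^d(W_0+\delta)} .
\end{equation}
\end{lemma}

\begin{proof}
Fix $N_e$ and all the numbers $n_{ee'}$ of one cell. There are $e^{o(v)}$ possibilities as $R\to\infty$. Let $\bar y$ and $\operatorname{Var}y$ be the mean and the variance of the $T$ numbers $y_{ee'}$. By Stirling's formula,
\[
(w^nn!)^{1/2}\le C(n+1)^{1/4}\,(y/T)^n\,e^{-y^2/(2wT^2)},\qquad y=T\sqrt{wn}.
\]
Give the label $e'$ the weight $y_{ee'}/T$ and sum over all labellings, so that each arm contributes $u+\bar y$. For any $|s|\le1$, the $\mu_e$-measure of the states with the given numbers is then at most
\[
\exp\Bigl\{o(v)-\frac{\bar y^2+\operatorname{Var}y}{2wT}-sN_e\Bigr\}\,
\Xi_e\bigl(e^{h+s}a(u+\bar y)\bigr).
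\]
For the best $s$ this is at most $e^{v(W_0+\delta/2-J)}$, where, with $\lambda=e^{h_0}a(u_0+\bar y)$,
\[
J=W_0-U(u_0+\bar y)+\tfrac12\operatorname{Var}y
+\max_{|s|\le1}\Bigl\{s\frac{N_e}v-p(\lambda e^s)+p(\lambda)\Bigr\}\ge0 .
\]

Both $J$ and $\Delta(e)$ are continuous functions of $(\bar y,\operatorname{Var}y,N_e/v)$ on a fixed compact set, and $J=0$ implies $\Delta(e)=0$. Therefore
\[
I(x)=\frac1C\int_0^x\min\bigl(1,\inf\{J:\Delta\ge s\}\bigr)\,ds
\]
has the stated properties, and $I(\Delta(e))\le J$ if $C\ge\max\Delta$. Summing over the fixed numbers gives $\int e^{vI(\Delta(e))}d\mu_e\le e^{v(W_0+\delta)}$. Multiply over the cells, and use $g\le1$ and the convexity of $I$.
\end{proof}

\subsection{The gluing and the proof of Wertheim's formula}

Let $S\subset\T$ and let $0\le x_B\le C$ for $B\in S$. A \emph{defective configuration} is a configuration with two kinds of defects permitted. In each $B\in S$ at most $x_BR^d$ unbonded arms are marked as \emph{loose}, and they have weight $1$ instead of $u$. Also, particles lying in different blocks of $S$ may overlap. Let $Z^{\rm def}$ be the total weight of the defective configurations.

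\begin{lemma}\label{l:repair}
$\displaystyle Z^{\rm def}\le Z(\T)\exp\Bigl\{R^d\sum_{B\in S}(C\sqrt{x_B}+\delta)\Bigr\}$.
\end{lemma}

\begin{proof}
Let $S^+$ consist of $S$ and the blocks adjacent to it. Call a particle \emph{exposed} if it lies in a block of $S$ within distance $1$ of a face, or within distance $r_0$ of the centre of a box of $S^+$. The radius $r_0=r_0(d,F)$ is chosen below. A block contains at most $CR^{d-1}$ exposed particles. We remove the defects in three steps, which involve at most $5^d|S|$ blocks.

\emph{First step: new bonds.} Cut all bonds of the exposed particles and mark their arms as loose. A block now has at most $x'_BR^d$ loose arms, where $x'_B=x_B+C/R$ and $x_B=0$ outside $S$.

In each box consider the loose arms of the non-exposed particles. While their number $j$ exceeds $F^2$, bond the first of them, in a fixed order, to another one. At least $j-F^2$ choices create neither a self-bond nor a double bond. If $k$ bonds are made in the box, there are at least $k!$ outcomes. Together they multiply the weight by at least
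\[
k!\,w^k\ge(kw/e)^k\ge e^{-2\sqrt{k/w}}\ge e^{-CR^d\sqrt{x'_B}} .
\]

At most $F^2$ of these arms remain loose in each box. If such an arm lies outside $S^+$, restore its original bond. Its partner is an exposed particle outside $S$, and so overlaps no other particle. The bonds that stay cut only increase the weight, as $w\le1$.

To recover the original configuration it suffices to specify the new bonds and the cut bonds. In a block, the former are at most $x'_BR^d$ among at most $CR^d$ bonds, which gives $e^{CR^d\sqrt{x'_B}}$ possibilities. For the latter there are at most $(CR^d)^{CR^{d-1}}=e^{o(R^d)}$.

\emph{Second step: deletion.} Delete the exposed particles that have no bond. Integration over them gives a factor at most $e^{CR^{d-1}|S|}$, and no overlaps remain. All loose arms now lie in $S^+$. Each box contains at most $C_1$ loose arms and at most $C_1$ exposed particles, where $C_1$ depends on $d$ and $F$ but not on $r_0$.

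\emph{Third step: the last arms.} If $u_0>0$, make the loose arms free. This costs a bounded factor per block.

Otherwise take an odd $f\in\mathcal F$. On $f+2$ vertices consider the complement of the disjoint union of a path with two edges and $(f-1)/2$ single edges. One vertex of this graph has degree $f-1$ and the others have degree $f$. Attach to each loose arm a copy of the graph, made of new particles of valence $f$ placed in the central ball of the arm's box. If $r_0$ is large in terms of $C_1$, each new particle has available volume at least $1$. This multiplies the weight by at least $R^{-C}$ per block. The central balls hold boundedly many particles, so there are at most $C^{|S|}$ preimages.

The result is a true configuration, and the product of the factors above gives the bound.
\end{proof}

The same procedure shows that, for fixed admissible parameters,
\begin{equation}\label{torus}
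(LR)^{-d}\log Z(\T)\to P_R(h,u)\qquad(L\to\infty).
\end{equation}
Indeed, a cube of side $(L-2)R$ embeds in the torus. Conversely, open the torus into a cube and mark the arms of the severed bonds as loose. The three steps, performed in $\R^d$, give configurations in a cube of side $(L+2)R$ at a total cost $e^{O(L^{d-1})}$.

Let $\partial A$ denote the set of blocks of $A$ adjacent to its complement. For a maximizer $\psi$ put
\[
G_A^\psi=R^d\sum_{B\in\partial A}\bigl(C_*D_\psi(B)^{1/4}+\delta\bigr).
\]

\begin{lemma}\label{l:glue}
There is a constant $C_*$ such that for every $A\subset\T$, with $A'=\T\setminus A$,
\[
Z(A;G_A^\psi)\,Z(A';G_{A'}^\psi)\le Z(\T).
\]
\end{lemma}

\begin{proof}
Let $S=\partial A\cup\partial A'$. Fix the numbers $N_e$ and $n_{ee'}$ for all cells $e$ of $S$. There are $e^{o(R^d)|S|}$ possibilities, and they determine both functions $G$. Expand the factors $g$ inside $A$ and inside $A'$ as sums over bonds. What remains are the arms whose labels point across the cut, with their weights $(w^nn!)^{1/2}$.

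Take neighbouring cells $e,e'$ on opposite sides, and write $n=n_{ee'}$, $n'=n_{e'e}$. Put $\nu=(\min(n,n')-F^2)_+$ for a full pair and $\nu=0$ otherwise. Select $\nu$ of the $n$ arms and choose their partners one at a time among the $n'$ arms. There are at least $\nu!$ ways to do so without a double bond. Mark the other arms as loose. We have
\begin{equation}\label{labels}
(w^nn!)^{1/2}(w^{n'}n'!)^{1/2}\le w^\nu\nu!\,
\Bigl(\frac{y_{ee'}}T\Bigr)^{n-\nu}\Bigl(\frac{y_{e'e}}T\Bigr)^{n'-\nu}.
\end{equation}
The new bonds account for $w^\nu\nu!$. The resulting defective configuration determines the original states, except for the labels of the loose arms. By \eqref{labels}, the sum over these labels gives at most $T^{-1}\sum_{e'}y_{ee'}\le C$ per loose arm.

It remains to count the loose arms. Recall that $n_{ee'}=y_{ee'}^2/(wT^2)$, and note that $T^{-1}\sum_{e'}|y_{ee'}^2-\varphi^2|\le C\sqrt{D_\psi(e)}$ by the Cauchy--Schwarz inequality. For full pairs $n-\nu\le|n-n'|+F^2$, and the other pairs form a fraction $O(1/m)$. Hence a block $B\in S$ has at most $x_BR^d$ loose arms, with
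\[
x_B=\frac Cm+C\sum_{B'}\sqrt{D_\psi(B')},
\]
the sum being over the blocks of $S$ equal or adjacent to $B$. Since $x_B\le C\sqrt{x_B}$ and $\sum_S\sqrt{x_B}\le C\sum_S(D_\psi(B)^{1/4}+m^{-1/2})$, the claim follows from Lemma \ref{l:repair} with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:limit}]
By \eqref{torus} it suffices to prove, for all $L$,
\begin{equation}\label{pressure}
\bigl|(LR)^{-d}\log Z(\T)-W_0\bigr|\le\delta .
\end{equation}
The upper bound follows from \eqref{block} and $g\le1$. For the lower bound take a maximizer $\psi$. If $\psi=0$, then $W_0=0$ and $Z(\T)\ge1$. Let $\psi>0$. Since $n!\ge s^ne^{-s}$ for all $s>0$,
\[
(w^nn!)^{1/2}\ge(\varphi/T)^ne^{-\varphi^2/(2wT^2)} .
\]
Thus $\mu_e$ dominates $e^{-\varphi^2/(2wT)}$ times the measure in which each label has weight $\varphi/T$ and the particles keep a distance $1/2$ from the faces of $e$.

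The latter measure is a hard sphere gas of activity $e^ha(u+\varphi)$, whose particles receive their valences and labels independently. Normalize it, and let $R\to\infty$ and $(h,u)\to(h_0,u_0)$. Differentiability of $p$ at $e^{h_0}a(\psi)$ gives $N_e/v\to\rho(\psi)$ in probability. The law of large numbers and \eqref{mass} then give $n_{ee'}/v\to\varphi^2/T$. So the states of this kind with $D_\psi(e)\le C/m$ have $\mu_e$-measure at least $e^{v(W_0-\delta/2)}$.

Put such a state in every cell. Apply the construction of Lemma \ref{l:glue} to all pairs of distinct neighbouring cells, with $S=\T$, and mark as loose the arms labelled by their own cell. Then $x_B\le Cm^{-1/2}$, and Lemma \ref{l:repair} gives the lower bound.
\end{proof}

\subsection{The proof of the phase transition}\label{s:contours}

Now $U$ has exactly two maximizers $\psi_1,\psi_2$. We write $\varphi_i$, $D_i$, $G_A^i$ for the corresponding quantities, and $P(h)=P_R(h,u)$. A subscript on $Z$ indicates the chemical potential. The \emph{type} $\sigma(B)$ of a block is the index $i$ minimizing $D_i(B)$, with ties resolved in favour of $1$. The type of a cell is defined likewise. We consider only states for which all the factors $g$ present are positive.

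\begin{lemma}\label{l:types}
We have $D_{\sigma(B)}(B)\le C\Delta(B)$. If adjacent blocks $B,B'$ have different types, then $\Delta(B)+\Delta(B')\ge c$.
\end{lemma}

\begin{proof}
Let $B,B'$ be equal or adjacent and put $\Sigma=\Delta(B)+\Delta(B')$. For a full pair of their cells, $y_{ee'}=y_{e'e}=y$ and
\[
(y-\varphi_1)^2+(y-\varphi_2)^2\ge\tfrac12(\varphi_1-\varphi_2)^2 .
\]
So at most $Cm^{2d}\Sigma$ full pairs consist of cells of different types. If $q,q'$ are the fractions of cells of type $1$ in two equal or adjacent boxes, it follows that $q(1-q')+q'(1-q)\le C\Sigma$. This bounds both $\min(q,1-q)$ and $|q-q'|$.

The boxes of $B\cup B'$ form a connected family of bounded size. Hence all but a fraction $C\Sigma$ of the cells have the same type $i$, and $D_i(B)+D_i(B')\le C\Sigma$. Taking $B=B'$ gives the first claim. The second follows because $D_1+D_2\ge\rho_2-\rho_1$ in every block.
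\end{proof}

\subsubsection*{The two chemical potentials}

It suffices to treat small $\varepsilon$. As $h\to h_0$, the maximizers of \eqref{U} at $(h,u_0)$ accumulate only at $\psi_1,\psi_2$, and their densities only at $\rho_1,\rho_2$. So $\rho_1$ and $\rho_2$ are the one-sided derivatives of $W(\cdot,u_0)$ at $h_0$.

Given $\delta$ and $m$, take $\eta\in(0,\varepsilon)$ so small that $[h_0-\eta,h_0+\eta]$ is admissible and that the slopes of $W(\cdot,u_0)$ on $[h_0-2\eta,h_0+2\eta]$ lie in $(\rho_1-\varepsilon/2,\rho_2+\varepsilon/2)$. Apply Theorem \ref{t:limit} and \eqref{pressure} at the points $h_0$, $h_0\pm\eta$, $h_0\pm2\eta$. For large $R$ and $u$ close to $u_0$, convexity gives
\begin{equation}\label{slopes}
\rho_1-\varepsilon\le\partial^\pm_hP(h)\le\rho_2+\varepsilon\qquad\text{for }|h-h_0|\le\eta .
\end{equation}
It also shows that the mean density on the torus is below $\rho_1+\varepsilon$ at $h_0-\eta$ and above $\rho_2-\varepsilon$ at $h_0+\eta$.

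This density is continuous and increasing in $h$. It therefore equals $\rho_1+\varepsilon$ and $\rho_2-\varepsilon$ at some points $h_1^L\le h_2^L$. Along a subsequence $h_i^L\to h_i$, and by \eqref{torus}
\begin{equation}\label{tangent}
\begin{split}
P(h)&\ge P(h_1)+(\rho_1+\varepsilon)(h-h_1),\\
P(h)&\ge P(h_2)+(\rho_2-\varepsilon)(h-h_2)
\end{split}
\end{equation}
for all $h$. We shall prove that $h_1=h_2$. Together with \eqref{slopes} and \eqref{tangent}, this is Theorem \ref{t:main}.

\begin{lemma}\label{l:stable}
If $\delta$ is small in terms of $\varepsilon$, then for $i=1,2$ and every finite $A\subset\Z^d$,
\[
Z_{h_i}(A;G_A^i)\le\exp\bigl\{R^d\bigl(P(h_i)|A|+C\varepsilon^{1/4}|\partial A|\bigr)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $\E$ denote the Gibbs expectation on $\T$ at $h_i^L$. By Jensen's inequality, \eqref{block} and \eqref{pressure}, we have $I(\E\Delta(B))\le2\delta$. So $\E\Delta(B)\le\varepsilon$ for small $\delta$. By Lemma \ref{l:types} the density in $B$ differs from $\rho_{\sigma(B)}$ by at most $C\Delta(B)$. The mean density is within $\varepsilon$ of $\rho_i$, so $\sigma(B)\ne i$ has probability at most $C\varepsilon$. Thus $\E D_i(B)\le C\varepsilon$. Embed $A$ in $\T$ and put $A'=\T\setminus A$. Then
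\begin{equation}\label{meanG}
\E G^i_{A'}\le CR^d\varepsilon^{1/4}|\partial A| .
\end{equation}

For $S\subset\T$ let $H(S)=-\E\log q_S$, where $q_S$ is the density of the states in $S$ with respect to $\mu^{\otimes S}$. Shearer's inequality \cite{CGFS,MT} states that $\sum_jH(S_j)\ge kH(\T)$ if every site lies in exactly $k$ of the sets $S_j$. Applied to the translates of $A'$, it gives $H(A')\ge|A'|L^{-d}H(\T)$.

In each direction the set $A'$ contains at most $|A'|$ adjacent pairs, while $\T$ contains $L^d$. Since $\log g\le0$, translation invariance gives
\begin{align*}
H(A')+\sum_{\{B,B'\}\subset A'}\E\log g_{BB'}
&\ge\frac{|A'|}{L^d}\Bigl(H(\T)+\sum_{\{B,B'\}\subset\T}\E\log g_{BB'}\Bigr)\\
&=\frac{|A'|}{L^d}\log Z(\T).
\end{align*}
By Jensen's inequality the left side is at most $\log Z(A';G^i_{A'})+\E G^i_{A'}$. Lemma \ref{l:glue} now yields
\[
\log Z(A;G^i_A)\le|A|L^{-d}\log Z(\T)+\E G^i_{A'} .
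\]
Use \eqref{meanG} and let $L\to\infty$ along the subsequence.
\end{proof}

\subsubsection*{The contours}

We use a small $\theta>0$, a large integer $M$ and a small $\kappa>0$. The parameters are chosen in the order
\[
\theta,\quad M,\quad\varepsilon,\quad\kappa,\quad\delta,\quad m,\quad\eta,\quad R\text{ and }u .
\]
Put $h=(h_1+h_2)/2$ and $t=(h_2-h_1)/2\ge0$. Let $\Lambda=\{1,\dots,L\}^d$, with $L$ a large multiple of $M$. In what follows, the terms $O(L^{d-1})$ and $o(1)$ refer to $L\to\infty$ with everything else fixed. Dropping the factors $g$ that wrap around the torus gives
\begin{equation}\label{lower}
Z_h(\Lambda)\ge Z_h(\T)=e^{R^dL^d(P(h)+o(1))}.
\end{equation}
By \eqref{block}, the states violating
\begin{equation}\label{typical}
\sum_{B\in\Lambda}I(\Delta(B))\le\kappa L^d
\end{equation}
have weight at most $e^{R^dL^d(W_0+\delta-\kappa)}$. This is negligible in \eqref{lower} if $3\delta<\kappa$, so we assume \eqref{typical}.

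Divide $\Lambda$ into \emph{cubes} of $M^d$ blocks. For a cube $Q$ let $Q^*$ be its union with the adjacent cubes. Call $Q$ \emph{bad} if it touches the boundary of $\Lambda$ or if
\[
\sum_{B\in Q^*}I(\Delta(B))\ge\theta M^{d-1},
\]
and \emph{good} otherwise.

Let $Q$ be good. By Lemma \ref{l:types}, $Q^*$ contains at most $C\theta M^{d-1}$ adjacent pairs of blocks of different types. A set $S$ filling at most half of a discrete cube has at least $c|S|^{(d-1)/d}$ boundary edges inside the cube \cite{BL}. Hence all but $C\theta^{d/(d-1)}M^d$ blocks of $Q^*$ have one type $\tau(Q)$. For small $\theta$, adjacent good cubes have the same $\tau$. The average of $\Delta$ over $Q$ is at most $I^{-1}(\theta/M)$. So for $M$ large in terms of $\theta$, Lemma \ref{l:types} gives
\begin{equation}\label{good}
\sum_{B\in Q}D_{\tau(Q)}(B)^{1/4}\le C\theta^{d/(d-1)}M^d .
\end{equation}

A \emph{contour} is a connected component of the set of cubes that are bad or adjacent to a bad cube. Its diameter is measured in the $\ell^\infty$ metric of the grid of cubes. Its \emph{hull} is its union with the finite components of its complement in the infinite grid. Hulls of distinct contours are either nested, or disjoint and non-adjacent. We use the fact that a finite connected set with connected complement has a connected outer boundary \cite[Appendix B]{FV}.

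Let $n_*$ be the least $n\ge1$ such that more than $\kappa n^{-d-2}(L/M)^d$ contours have diameter $n$. The diameter of the contour along the boundary of $\Lambda$ has this property for large $L$, so $n_*$ exists. Contours of diameter less than $n_*$ are \emph{small}. Their hulls contain in total at most
\[
M^d\sum_n(n+1)^d\kappa n^{-d-2}(L/M)^d\le C\kappa L^d
\]
blocks. Let $\Gamma$ be the union of the other contours, and $s$ the number of its cubes.

Comparing diameters shows that $\Gamma$ meets no small hull. The outer boundary of a small hull is a connected set of good cubes, so $\tau$ is constant on it. Redefine $\tau$ on each maximal small hull to be this constant. Now $\tau$ is constant on every component of $\Lambda\setminus\Gamma$, and it is unchanged on the cubes adjacent to $\Gamma$.

The choice of $n_*$ makes the entropy of $\Gamma$ proportional to $s$. If $\Gamma$ has $k$ components, then $n_*\le s/k$ and $k\ge\kappa n_*^{-d-2}(L/M)^d$. One cube in each component can therefore be chosen in at most
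\[
\binom{(L/M)^d}k\le\bigl(e\kappa^{-1}(s/k)^{d+2}\bigr)^k\le(C/\kappa)^s
\]
ways. Given these cubes, there are at most $C^s$ choices of the components. The set $\Lambda\setminus\Gamma$ has at most $3^ds$ components. Thus
\begin{equation}\label{entropy}
\#\{(\Gamma,\tau):\ \Gamma\text{ has }s\text{ cubes}\}\le(C/\kappa)^s .
\end{equation}

\subsubsection*{The weight of the contours}

At least $3^{-d}s$ cubes of $\Gamma$ are bad, and $Q^*\subset\Gamma$ for each of them. Hence
\begin{equation}\label{gain}
\sum_{B\in\Gamma}I(\Delta(B))\ge9^{-d}\theta M^{d-1}s-O(L^{d-1}).
\end{equation}

For $1\le j\le M$ let $\mathcal L_j$ be the set of blocks of $\Lambda$ at $\ell^\infty$ distance $j$ from $\Gamma$ in $\Z^d$. These layers are disjoint and lie in at most $3^ds$ good cubes. By \eqref{good} there is $j$ such that
\begin{equation}\label{cost}
\sum_{B\in\mathcal L_j}\bigl(D_\tau(B)^{1/4}+\varepsilon^{1/4}\bigr)
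\le C\bigl(\theta^{d/(d-1)}+\varepsilon^{1/4}\bigr)M^{d-1}s .
\end{equation}
For $i=1,2$ let $A_i$ consist of the blocks of $\Lambda$ at distance at least $j$ from $\Gamma$ on which $\tau=i$. Let $A_0$ be the rest of $\Lambda$. Then $\partial A_1\cup\partial A_2\subset\mathcal L_j$ and $|A_0|\le3^dM^ds$.

Next we estimate the numbers $N(A_i)$ of particles. By \eqref{typical} there are at most $C\kappa\theta^{-1}L^d+O(L^{d-1})$ bad cubes, and the average of $\Delta$ over $\Lambda$ is at most $I^{-1}(\kappa)$. A block of $A_i$ whose type is not $i$ lies in a small hull, or in a good cube $Q$ such that $Q^*$ contains both types. By \eqref{typical} and Lemma \ref{l:types} there are at most $C\kappa L^d$ cubes of the latter kind. Hence, if $\kappa$ is small in terms of $\theta,M,\varepsilon$,
\begin{equation}\label{numbers}
|A_0|\le\tfrac12L^d,\qquad
N(A_1)-N(A_2)\le R^d\bigl(\rho_1|A_1|-\rho_2|A_2|+\tfrac14\varepsilon L^d\bigr).
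\end{equation}

Fix $(\Gamma,\tau,j)$. To bound the weight of the corresponding states, drop all factors $g$ except those inside $A_1$ and inside $A_2$. On $A_0$ use \eqref{block} and \eqref{gain}. On $A_i$ change the chemical potential from $h$ to $h_i$. This produces the factor $e^{t(N(A_1)-N(A_2))}$, which is bounded by \eqref{numbers}. Then insert $e^{-G^i_{A_i}}$ and apply Lemma \ref{l:stable}; both surface terms are bounded by \eqref{cost}. The logarithm of the weight, divided by $R^d$, is at most
\begin{multline*}
(W_0+\delta)|A_0|+\bigl(P(h_1)+t\rho_1\bigr)|A_1|+\bigl(P(h_2)-t\rho_2\bigr)|A_2|
+\tfrac14t\varepsilon L^d\\
-\bigl(9^{-d}\theta-C\theta^{d/(d-1)}-C\varepsilon^{1/4}\bigr)M^{d-1}s+O(L^{d-1}).
\end{multline*}
By \eqref{tangent}, the coefficients of $|A_1|$ and $|A_2|$ are at most $P(h)-t\varepsilon$. By \eqref{pressure}, $W_0+\delta\le P(h)+2\delta$. Since $|A_1|+|A_2|\ge L^d/2$, the bound becomes
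\[
\bigl(P(h)-\tfrac14t\varepsilon\bigr)L^d
-\bigl(9^{-d}\theta-C\theta^{d/(d-1)}-C\varepsilon^{1/4}-C\delta M\bigr)M^{d-1}s+O(L^{d-1}).
\]

As $d/(d-1)>1$, our order of choices allows us to make the second bracket at least $9^{-d}\theta/2$. For large $R$ the factor $\exp\{-R^d9^{-d}\theta M^{d-1}s/2\}$ outweighs \eqref{entropy}, and the sum over $(\Gamma,\tau,j)$ is bounded uniformly in $L$. Comparison with \eqref{lower} gives $P(h)\le P(h)-t\varepsilon/4$. Thus $t=0$, that is, $h_1=h_2$. Theorem \ref{t:main} is proved. \qed

\subsection{The proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c:pure}]
We may take $a_f=1$. By \eqref{mass}, a maximizer has density $\rho=\psi(\psi-u)/f$, which is strictly increasing in $\psi$.

Suppose that for some small $u>0$ the maximizer $\psi(h)$ is unique for all $h$. It is then continuous, and it is nondecreasing because $\rho$ is a subgradient of $W$. It tends to $u$ as $h\to-\infty$. Since $W\ge p(e^hu^f)$, its density eventually exceeds a positive constant independent of $u$. So $\psi(h)$ takes the values $2u$ and $3u$. At these values $\rho=O(u^2)$ and $\lambda=\rho(1+O(u^2))$, whence
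\[
e^h=\frac\lambda{\psi^f}=\bigl(1+O(u^2)\bigr)\frac{\psi-u}{f\psi^{f-1}} .
\]
The ratio of the value at $3u$ to the value at $2u$ is $2(2/3)^{f-1}+O(u^2)<1$. This contradicts monotonicity. Hence for all small $u$ there is $h_0$ with at least two maximizers.

It remains to exclude three maximizers. Substituting $\psi=u\chi$ and $e^{h'}=e^hu^f$ gives
\[
W=\max_{\chi\ge1}\bigl\{p(e^{h'}\chi^f)-\tfrac12u^2(\chi-1)^2\bigr\},
\]
a convex function of $(h',u^2)$. Each maximizer gives the subgradient
\[
\bigl(u^2\chi(\chi-1)/f,\ -\tfrac12(\chi-1)^2\bigr).
\]
These points lie on a parabola, so three maximizers give a subdifferential with non-empty interior. The interiors of subdifferentials at distinct points are disjoint, so this happens at only countably many points. For all other small $u$, Theorem \ref{t:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:empty}]
Put $e^h=\frac12-\alpha^2s$ and $u=\alpha^3k$, with $s\in[\frac1{8b},\frac1{2b}]$ and $k\in[0,1]$.

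We first locate the maximizers. We have $\max U\ge0$, while $p(\psi^2/2)<\psi^2/2$ for $\psi>0$ and $p$ grows at most logarithmically. So the maximizers tend to $0$ as $\alpha\to0$, uniformly in $s$ and $k$. For small $\psi$ the expansion of $p$ gives $U(\psi)\le u\psi+\alpha\psi^3-c\psi^4$. Hence every maximizer is at most $C\alpha$.

On bounded sets of $y$, uniformly in $s$ and $k$ and together with four derivatives,
\[
\alpha^{-4}U(\alpha y)\longrightarrow ky-sy^2+\tfrac12y^3-\tfrac b4y^4\qquad(\alpha\to0).
\]
Thus $U''''<0$ in the relevant interval, and $U'$ has at most three zeros there. Every maximizer is a zero of $U'$, including $\psi=0$ when $u=0$. So there are at most two maximizers.

For $k=0$ the limit equals $-y^2\bigl(s-\frac1{4b}+\frac b4(y-\frac1b)^2\bigr)$. Its maximizers on $[0,\infty)$ lie in $\{0\}\cup[1/b,\infty)$. For $s=\frac1{2b}$ the only maximizer is $0$, and for $s=\frac1{8b}$ the point $0$ is not a maximizer. Hence, for small $k$ and $\alpha$, all maximizers satisfy $y\le\frac1{3b}$ or $y\ge\frac2{3b}$, and each alternative occurs at one end of the interval of $s$. The set of $s$ at which a given alternative occurs is closed, so both occur at some $s$.

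At this $s$ there are exactly two maximizers. Their densities are $\alpha^2(y^2/2+o(1))$, so $\rho_2-\rho_1\ge c\alpha^2$ and $\rho_2\le C\alpha^2$. Condition \eqref{parity} holds because $3\in\mathcal F$. Apply Theorem \ref{t:main} with $\varepsilon=c\alpha^2/4$ at every $u_0\in[0,c\alpha^3]$. Finitely many of the resulting neighbourhoods cover this interval, which gives a single $R_0(\alpha)$.
\end{proof}

\end{document}
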